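\documentclass{book}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\frontmatter
\title{Spin Content of the Bosonic String at Large Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\chapter{Introduction}

The spectrum of a quantum system is usually learned in two stages. The lowest
states are listed one by one. The highly excited ones are too many to list,
and they are described by asymptotic laws. Weyl's law for a cavity and Bethe's
formula for nuclear levels belong to the second stage, and so does the
Hagedorn growth of string theory.

\bigskip

For the bosonic string, the first stage is the subject of the notes \cite{L},
where the Virasoro constraints are solved at the lowest levels. In 26
dimensions every massive level is a sum of irreducible representations of the
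little group $SO(25)$. We call each summand a \textit{particle}, and its Young
diagram $\lambda=(\lambda_1\ge\dots\ge\lambda_{12}\ge0)$ its \textit{spin}. To
know the open string spectrum is to know the number $m_N(\lambda)$ of
particles of spin $\lambda$ at level $N$. The Hagedorn law gives only the
number of states,
\[
p(N)=\sum_\lambda m_N(\lambda)\dim\lambda\sim 2^{-1/2}N^{-27/4}e^{4\pi\sqrt N}.
\]

Exact generating functions for $m_N(\lambda)$ were found by Curtright, Thorn
and Goldstone \cite{CT,CTG}; see also \cite{HFT,LMST}. They are alternating
multiple series with very large cancellations. Markou and Skvortsov \cite{MS}
organized the spectrum by the \textit{depth}
\[
w=N-\|\lambda\|,\qquad \|\lambda\|=\sum_i i\lambda_i ,
\]
where $\|\lambda\|$ is the first level at which $\lambda$ can appear. Whole
trajectories are now constructed depth by depth \cite{MS,BFP,BM}.

Asymptotic laws with growing spin are known for a single angular momentum
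\cite{RS,CEPT,BD}. The closest result is Theorem 1.2 of Liu and Zhou
\cite{LZ}, which gives the leading term for $SO(3)$ uniformly in the spin. The
growth of $SO(9)$ multiplicities in the type II superstring has recently been
studied in \cite{GMSZ}; only excerpts of that paper were available to me. I
know of no asymptotic formula for $SO(25)$ in which the diagram may grow with
the level.

\bigskip

The main result of this work is one formula that holds for all diagrams. Put
$l_i=\lambda_i+\frac{25}{2}-i$, $t=2\pi/\sqrt w$ and
$C=\prod_{j=1}^{12}\frac{(2j)!}{2}$. Then
\begin{align*}
m_N(\lambda)={}&C\,t^{156}\,p(w)\prod_{i=1}^{12}\frac{1-e^{-tl_i}}{(1+e^{-tl_i})^{25}}\\
&\times\prod_{i<j}\big(1-e^{-t(l_i-l_j)}\big)\big(1-e^{-t(l_i+l_j)}\big)
\Big(1+O(w^{-1/2})\Big)
\end{align*}
as $w\to\infty$, with an error that is \textit{uniform in $\lambda$}. Rows may
be empty, equal, or arbitrarily long compared with the depth. We also compute
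the next term, which shows that the order of the error is optimal.

This determines the statistics of a highly excited level. For a particle
chosen at random, the numbers $\tanh^2(\pi\lambda_i/\sqrt N)$ converge to the
Jacobi orthogonal ensemble of random matrix theory. We obtain the total number
of particles, the most degenerate spin, and the exact range in which
$m_N(\lambda)$ follows its fixed-spin law. For the closed string we obtain the
multiplicities of all diagrams with $\lambda_1=O(\sqrt N)$, and the total
number of particles.

\bigskip

First the generating function is written as a determinant of partial theta
functions. Its small factors are extracted exactly before the errors are
estimated, which is the step that has no counterpart for $SO(3)$. Then the
circle method gives the multiplicities, and the open and closed spectra are
described.

\mainmatter

\chapter{Counting String States}

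\section{Physical States}

A physical state of the open string satisfies $(L_0-1)|\phi\rangle=0$ and
$L_n|\phi\rangle=0$ for $n>0$. At level $N$ its mass is given by
$\alpha'M^2=N-1$. We use the no-ghost theorem \cite{B,GT} in the following
form. In 26 dimensions and at nonzero momentum, the physical states of level
$N$ modulo null states are isomorphic, as a representation of the transverse
$SO(24)$, to level $N$ of the Fock space of 24 transverse oscillators.

For $N\ge2$ the little group $SO(25)$ acts on this space. The two groups have
the same maximal torus, so the character $\chi_N$ of the level is given by
\begin{equation}
\sum_{N\ge0}\chi_N(x)q^N=\prod_{i=1}^{r}\prod_{n\ge1}
\frac{1}{(1-q^nx_i)(1-q^nx_i^{-1})},\qquad r=12. \label{char}
\end{equation}
The multiplicities and the number of states are
\begin{equation}
\chi_N=\sum_\lambda m_N(\lambda)\ch_\lambda,\qquad
\sum_{N\ge0}p(N)q^N=\varphi(q)^{-2r},\qquad
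\varphi(q)=\prod_{n\ge1}(1-q^n),
\end{equation}
where $\ch_\lambda$ is the irreducible character of $SO(2r+1)$. These
equations define integers $m_N(\lambda)$ for every $N\ge0$ and $r\ge1$, and we
keep $r$ arbitrary until Section \ref{sec:spectrum}. The constants implied by
$O$, $\ll$ and $\asymp$ depend on $r$ and on the orders of expansion, but
never on $\lambda$.

The positive roots $\alpha>0$ are $e_i$ and $e_i\pm e_j$ with $i<j$. There are
$r^2$ of them. Put
\begin{equation}
\rho_i=r-i+\tfrac12,\qquad l=\lambda+\rho,\qquad
\Delta(y)=\prod_{\alpha>0}\alpha\cdot y .
\end{equation}
Then $\alpha\cdot l\ge\frac12$ for every $\alpha>0$, and Weyl's formulas read
\begin{equation}
\ch_\lambda=\frac{A_l}{A_\rho},\qquad
A_l=\det\big(x_i^{l_j}-x_i^{-l_j}\big),\qquad
\dim\lambda=\frac{\Delta(l)}{\Delta(\rho)} .
\end{equation}
We will need the constants
\begin{equation}
C=\prod_{j=1}^r\frac{(2j)!}{2},\qquad S=\sum_{j=1}^rj^2,\qquad
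\kappa=\frac{\pi^2r}{3},
\end{equation}
and the identity
\begin{equation}
\sum_i i\,l_i=\|\lambda\|+\frac S2 . \label{shift}
\end{equation}

\section{Generating Function}

Let $f(n)$ be the coefficient of $x_i^n$ in the $i$-th factor of
(\ref{char}). The formula for the crank of a partition \cite{G} states that,
for $n\ge0$,
\begin{equation}
f(n)=f(-n)=\varphi(q)^{-2}\sum_{k\ge1}(-1)^{k-1}q^{k(k-1)/2+kn}(1-q^k).
\label{crank}
\end{equation}
It remains true for $n<0$. Indeed, the series at $n$ minus the series at $-n$
is the same summand summed over all $k\in\mathbb Z$. This vanishes, because for
each integer $a$ the sum $\sum_{k\in\mathbb Z}(-1)^kq^{k(k-1)/2+ka}$ changes
sign under $k\mapsto1-2a-k$.

The multiplicity $m_N(\lambda)$ is the coefficient of $x^l$ in
$\chi_NA_\rho$. Since (\ref{char}) is a product over $i$, we get
\begin{equation}
G_\lambda(q):=\sum_Nm_N(\lambda)q^N
=\det\big(f(l_i-\rho_j)-f(l_i+\rho_j)\big).
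\end{equation}
Write $q=e^{-t}$ with $\re t>0$, and $z_i=e^{-tl_i}$. By (\ref{crank}) the
entry $(i,j)$ is
\begin{equation}
\varphi(q)^{-2}\sum_{k\ge1}(-1)^{k-1}e^{-tk^2/2}z_i^k\;
4\sinh\frac{kt}{2}\,\sinh(k\rho_jt).
\end{equation}
The quotient $\sinh(k\rho_jt)/\sinh(kt/2)$ is a monic polynomial of degree
$r-j$ in $4\sinh^2(kt/2)$. Column operations remove its lower terms. So,
defining
\begin{equation}
c_j(k,t)=e^{-tk^2/2}\left(\frac{2\sinh(kt/2)}{t}\right)^{2j},\qquad
\Theta_j(z,t)=\sum_{k\ge1}(-1)^{k-1}c_j(k,t)z^k,
\end{equation}
we obtain
\begin{align}
G_\lambda(q)&=\varphi(q)^{-2r}\,q^{\|\lambda\|}F_\lambda(t),\label{G}\\
F_\lambda(t)&=e^{t\|\lambda\|}\,t^{r(r+1)}\det\big(\Theta_{r+1-j}(z_i,t)\big).
\label{F}
\end{align}
This is the generating function of \cite{CT,CTG}, written as a determinant.

\section{A Bound for All Diagrams}

Let $t_0=\re t$ satisfy $0<t_0\le1$. Expanding each row of (\ref{F}) gives
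\begin{equation}
F_\lambda(t)=e^{t\|\lambda\|}\sum_{k_1,\dots,k_r\ge1}
\det\Big(\big(2\sinh\tfrac{k_it}{2}\big)^{2(r+1-j)}\Big)
\prod_i(-1)^{k_i-1}e^{-tk_i^2/2-tk_il_i}.
\end{equation}
Only distinct $k_i$ contribute. For these, $l_1>\dots>l_r>0$ implies
$\sum k_il_i\ge\sum il_i\ge\|\lambda\|$. Since
$|2\sinh(kt/2)|\le2e^{kt_0/2}$, we have
\begin{equation}
|F_\lambda(t)|\ll\Big(\sum_{k\ge1}e^{-t_0k^2/2+rkt_0}\Big)^r\ll t_0^{-r/2}.
\label{crude}
\end{equation}
This holds for every $\lambda$ and every value of $\operatorname{Im}t$.

\section{Expansion of the Entries}

Now let $t$ lie in the sector
\begin{equation}
\Sigma=\{t:\ 0<|t|\le1,\ |\arg t|\le\pi/3\}.
\end{equation}
Then every $z_i$ lies in the convex set
\begin{equation}
K=\{z:\ |z|\le1,\ \re z\ge-\tfrac12\},
\end{equation}
because $\re z_i<0$ forces $|z_i|<e^{-\pi/(2\sqrt3)}<\frac12$. On $K$ we have
$\frac12\le|1+z|\le2$. Also, for $|\arg y|\le\pi/3$,
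\begin{equation}
1-e^{-|y|/2}\le|1-e^{-y}|\le\min(2,|y|). \label{sector}
\end{equation}

Write $c_j(k,t)=\sum_nc_{j,n}(k)t^n$. Each $c_{j,n}$ is an even polynomial of
degree at most $2j+2n$ that vanishes at $k=0$. The first two are
\begin{equation}
c_{j,0}=k^{2j},\qquad c_{j,1}=-\tfrac12k^{2j+2}. \label{c01}
\end{equation}
For a polynomial $c$ define the rational function
\begin{equation}
\mathcal L[c](z)=c(z\partial_z)\frac{z}{1+z}.
\end{equation}
It equals $\sum_{k\ge1}(-1)^{k-1}c(k)z^k$ for $|z|<1$.

We compare $\Theta_j$ with these functions by Euler's transformation, which
is also the tool of \cite{LZ}. With $\nabla c(k)=c(k)-c(k-1)$,
\begin{align}
(1+z)^J\sum_{k\ge1}(-1)^{k-1}c(k)z^k
={}&\sum_{k=1}^J(-1)^{k-1}z^k\sum_{a=0}^{k-1}(-1)^a\binom Ja c(k-a)\nonumber\\
&+\sum_{k>J}(-1)^{k-1}z^k\,\nabla^Jc(k). \label{euler}
\end{align}
Fix $n_0$ and take $J>2j+2n_0$. For $c=c_{j,n}$ with $n<n_0$ the last sum
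vanishes.

For $c=c_j(\cdot,t)$ the last sum is small. Let $x\ge0$, $X=|t|^{1/2}x$ and
$|\zeta-x|\le|t|^{-1/2}$. Then
\begin{equation}
\re(t\zeta^2)\ge\tfrac12X^2-2X-1,\qquad
\left|\frac{2\sinh(\zeta t/2)}{t}\right|\le|t|^{-1/2}(X+1)e^{(X+1)/2}.
\end{equation}
Hence $|c_j(\zeta,t)|\ll|t|^{-j}e^{-X^2/8}$, and Cauchy's estimate gives
\begin{equation}
|\nabla^Jc_j(k,t)|\le\max_{k-J\le x\le k}|\partial_x^Jc_j(x,t)|
\ll|t|^{J/2-j}e^{-|t|(k-J)^2/8}.
\end{equation}
So the $b$-th $z$-derivative of the last sum is $O(|t|^{(J-b-1)/2-j})$ on $K$.
This is $O(|t|^{n_0})$ for all $b\le r$ if $J$ is large enough.

The first sum in (\ref{euler}) involves only $c(1),\dots,c(J)$, so Taylor's
theorem in $t$ applies to it. Dividing by $(1+z)^J$ we conclude that
\begin{equation}
\partial_z^b\Big(\Theta_j(z,t)-\sum_{n<n_0}t^n\mathcal L[c_{j,n}](z)\Big)
=O(|t|^{n_0}),\qquad 0\le b\le r, \label{entries}
\end{equation}
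uniformly for $z\in K$ and $t\in\Sigma$.

\section{Expansion of the Determinant}

The functions $\mathcal L[c_{j,n}]$ are linear combinations of the
$a_n=\mathcal L[k^{2n}]$ with $n\ge1$. Introduce
\begin{equation}
v=\frac{z}{(1+z)^2},\qquad\tau=\frac{1-z}{1+z}.
\end{equation}
They satisfy $z\partial_zv=\tau v$, $z\partial_z\tau=-2v$ and $\tau^2=1-4v$.
Thus $a_1=\tau v$ and
\begin{equation}
(z\partial_z)^2(\tau v^n)=n^2\tau v^n-(2n+1)(2n+2)\tau v^{n+1}.
\end{equation}
By induction $a_n$ is $\tau v$ times a polynomial in $v$ of degree $n-1$, and
its two highest terms are
\begin{equation}
a_n=\tau\Big(b_nv^n+b_{n-1}\Big(\sum_{i<n}i^2\Big)v^{n-1}+\dots\Big),\qquad
b_n=(-1)^{n-1}\frac{(2n)!}{2}. \label{an}
\end{equation}
The leading determinant is therefore of Vandermonde type:
\begin{align}
D_0:=\det\big(a_{r+1-j}(z_i)\big)
&=C\prod_i\tau_iv_i\prod_{i<j}(v_j-v_i)\label{D0}\\
&=C\prod_i\frac{z_i(1-z_i)}{(1+z_i)^{2r+1}}\prod_{i<j}(z_j-z_i)(1-z_iz_j).
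\label{D0z}
\end{align}

Any other determinant $\det(a_{n_j}(z_i))$ is $\prod_i\tau_iv_i$ times an
antisymmetric polynomial in the $v_i$. So it is $D_0$ times a polynomial in
the $v_i$, and this polynomial is bounded on $K^r$.

Let $D_*$ be the determinant in (\ref{F}) with each entry replaced by its
truncation in (\ref{entries}), where $n_0\ge2$. By (\ref{c01}), its term of
order $t$ is obtained by replacing one column $a_n$ by $-a_{n+1}/2$. Only
$n=r$ avoids a repeated column. By (\ref{an}), replacing $a_r$ by $a_{r+1}$
multiplies $D_0$ by $S-(2r+1)(2r+2)\sum_iv_i$. Hence
\begin{equation}
D_*=D_0\Big[1+t\Big((r+1)(2r+1)\sum_iv_i-\frac S2\Big)+O(|t|^2)\Big].
\label{Dstar}
\end{equation}

It remains to control the error of the truncation. The determinant $D_0$ can
be exponentially small in $\lambda$, so an absolute bound is not enough. For
functions $u_j$ that are holomorphic near $K$ and vanish at $0$, row operations
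give
\begin{equation}
\det\big(u_j(z_i)\big)=\prod_iz_i\prod_{i<j}(z_j-z_i)\;
\det\big(u_j[0,z_1,\dots,z_i]\big),
\end{equation}
where the brackets denote divided differences. Since $K$ is convex, the
Hermite--Genocchi formula gives
$|u[0,z_1,\dots,z_i]|\le\max_K|u^{(i)}|/i!$.

Both $\Theta_j$ and its truncation vanish at $z=0$. So (\ref{entries}) implies
\begin{equation}
\det\big(\Theta_{r+1-j}(z_i,t)\big)-D_*
=\prod_iz_i\prod_{i<j}(z_j-z_i)\cdot O(|t|^{n_0}).
\end{equation}
The remaining small factors of (\ref{D0z}) are the $1-z_i$ and the
$1-z_iz_j$. There are $r(r+1)/2$ of them, and by (\ref{sector}) each has
modulus $\gg|t|$. Choosing $n_0=2+r(r+1)/2$, the right side is
$D_0\cdot O(|t|^2)$.

Now define
\begin{equation}
W(y)=\frac{\prod_{\alpha>0}(1-e^{-\alpha\cdot y})}{\prod_i(1+e^{-y_i})^{2r+1}},
\qquad g(x)=\frac{1}{4\cosh^2(x/2)} .
\end{equation}
At $z_i=e^{-y_i}$ we have $v_i=g(y_i)$, and (\ref{D0z}) becomes
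\begin{equation}
D_0=\Phi(y):=C\,e^{-\sum_iiy_i}\,W(y). \label{Phi}
\end{equation}
We put $y=tl$ and use (\ref{shift}), which supplies a factor $e^{-tS/2}$. The
result is
\begin{equation}
F_\lambda(t)=\Psi(t)\big[1+t\gamma_0(tl)+O(|t|^2)\big],\label{Fexp}
\end{equation}
uniformly for $t\in\Sigma$ and all $\lambda$, where
\begin{equation}
\Psi(t)=C\,t^{r(r+1)}W(tl),\qquad
\gamma_0(y)=(r+1)(2r+1)\sum_ig(y_i)-S .
\end{equation}

\chapter{Bosonic String Multiplicities}

\section{Circle Method}

We use the circle method in Wright's form \cite{Wr}, with the radius fixed by
the depth. For large $w=N-\|\lambda\|$ put
\begin{equation}
t_0=\sqrt{\kappa/w},\qquad\Lambda=\kappa/t_0=wt_0 .
\end{equation}
By (\ref{G}),
\begin{equation}
m_N(\lambda)=\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(e^{-t})^{-2r}
F_\lambda(t)\,e^{wt}\,d\theta,\qquad t=t_0+i\theta. \label{cauchy}
\end{equation}
The modular transformation of the Dedekind function gives, in $\Sigma$,
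\begin{equation}
\varphi(e^{-t})^{-2r}=\Big(\frac{t}{2\pi}\Big)^re^{\kappa/t-rt/12}
\big(1+O(e^{-c/|t|})\big). \label{eta}
\end{equation}
Here and below $c$ denotes a positive constant.

\subsection{Minor Arc}

From $-\log\varphi(q)=\sum_{n\ge1}q^n/(n(1-q^n))$ we get
\begin{equation}
-\log|\varphi(q)|\le-\log\varphi(|q|)-\frac{|q|}{1-|q|}+\frac{|q|}{|1-q|}.
\end{equation}
For $t_0\le|\theta|\le\pi$ we have $|1-q|^2\ge(2+o(1))t_0^2$, so the last two
terms together are at most $-c/t_0$. With (\ref{crude}), this range
contributes $O(e^{2\Lambda-c/t_0})$ to (\ref{cauchy}). By (\ref{sector}) we
have $\Psi(t_0)\gg t_0^{r(2r+1)}$ for every $\lambda$. So this contribution is
smaller than $\Psi(t_0)e^{2\Lambda}$ by more than any power of $t_0$.

\subsection{Major Arc}

For $|\theta|\le t_0$ write $t=t_0(1+is)$. Then
\begin{equation}
\frac\kappa t+wt=2\Lambda-\frac{\Lambda s^2}{1+is}.
\end{equation}
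Up to an exponentially small relative error, this range contributes
\begin{equation}
\Big(\frac{t_0}{2\pi}\Big)^{r+1}e^{2\Lambda}\,\Psi(t_0)\,I,\qquad
I=\int_{-1}^1h(s)\,e^{-\Lambda s^2/(1+is)}\,ds,
\end{equation}
where
\begin{equation}
h(s)=(1+is)^re^{-rt/12}\,F_\lambda(t)/\Psi(t_0).
\end{equation}
If $s$ is complex and within distance $1/10$ of $[-1,1]$, then $t\in\Sigma$
and $|t|\asymp t_0$. There (\ref{sector}) gives $|\Psi(t)|\asymp\Psi(t_0)$.
By (\ref{Fexp}) the holomorphic function $h$ is bounded in this neighbourhood.
So its derivatives are bounded on $[-1,1]$, uniformly in $\lambda$.

Put $s=\epsilon\xi$ with $\epsilon=\Lambda^{-1/2}$. The integrand becomes
\begin{equation}
e^{-\xi^2}\,h(\epsilon\xi)\exp\frac{i\epsilon\xi^3}{1+i\epsilon\xi}.
\end{equation}
For $|\epsilon\xi|\le1$ the last exponent has real part at most $\xi^2/2$.
Expand the integrand in $\epsilon$ through third order. The remainder is
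$O(\epsilon^4(1+|\xi|)^{12}e^{-\xi^2/2})$, and the terms of odd order are odd
in $\xi$. The Gaussian integrals give
\begin{equation}
I=\sqrt{\frac\pi\Lambda}\left[h(0)+\frac1\Lambda\Big(\frac{h''(0)}4
+\frac{3i}4h'(0)-\frac3{16}h(0)\Big)+O(\Lambda^{-2})\right].
\end{equation}

In the term of order $1/\Lambda$ we may replace $e^{-rt/12}F_\lambda$ by
$\Psi$. By (\ref{Fexp}) and Cauchy's estimate this changes $h$, $h'$ and $h''$
by $O(t_0)$. Let $\mathcal E=\sum_iy_i\partial_{y_i}$, and let $\beta(tl)$ be
the logarithmic derivative $t\partial_t\log\Psi$:
\begin{equation}
\beta(y)=r(r+1)+\sum_{\alpha>0}\frac{\alpha\cdot y}{e^{\alpha\cdot y}-1}
+(2r+1)\sum_i\frac{y_i}{e^{y_i}+1}. \label{beta}
\end{equation}
Both $\beta$ and $\mathcal E\beta$ are bounded on the chamber
$\mathcal C=\{y_1>\dots>y_r>0\}$. Evaluating all functions at $y=t_0l$, we
obtain
\begin{align}
m_N(\lambda)={}&\Big(\frac{t_0}{2\pi}\Big)^{r+1}\sqrt{\frac\pi\Lambda}\;
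e^{2\Lambda}\,\Psi(t_0)\Big[1+t_0\gamma_0-\frac{rt_0}{12}\nonumber\\
&-\frac{(r+\beta)^2+2(r+\beta)+\mathcal E\beta+\frac34}{4\Lambda}+O(t_0^2)\Big].
\end{align}
The same calculation with $F_\lambda$ replaced by $1$ gives $p(w)$, with
$\Psi=1$ and $\gamma_0=\beta=0$. Dividing the two expressions proves the main
result.

\begin{theorem}\label{main}
Fix $r\ge1$. Let $w=N-\|\lambda\|$, $t=\pi\sqrt{r/(3w)}$ and
$y=t(\lambda+\rho)$. As $w\to\infty$, uniformly in all diagrams $\lambda$ with
at most $r$ rows,
\begin{equation}
m_N(\lambda)=C\,t^{r(r+1)}\,p(w)\,W(y)\,\big[1+t\,\gamma(y)+O(w^{-1})\big],
\end{equation}
where $\gamma$ is the bounded function
\begin{equation}
\gamma(y)=(r+1)(2r+1)\sum_ig(y_i)-S
-\frac{\beta^2+2(r+1)\beta+\mathcal E\beta}{4\kappa}.
\end{equation}
\end{theorem}

For $r=12$ this is the formula of the Introduction. For $r=1$ its leading term
is the one found in \cite[Theorem 1.2]{LZ}. When all the $\alpha\cdot y$ tend
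to infinity,
\begin{equation}
\gamma\longrightarrow-S-\frac{r(r+1)^2(r+2)}{4\kappa}\neq0. \label{sharp}
\end{equation}
So the error $O(w^{-1/2})$ of the leading term cannot be improved.

\section{Spectrum of a High Level}\label{sec:spectrum}

From now on $r=12$, $N$ is large, and
\begin{equation}
t=2\pi/\sqrt N,\qquad\Lambda=Nt,\qquad y=tl .
\end{equation}
We first rewrite Theorem \ref{main} in terms of the level. For $w\ge N/2$ the
expansion of $p$ gives
\begin{equation}
\frac{p(w)}{p(N)}=\Big(\frac Nw\Big)^{27/4}
\exp\Big(-t\|\lambda\|-2\pi\frac{(\sqrt N-\sqrt w)^2}{\sqrt N}\Big)
\big(1+O(N^{-1/2})\big).
\end{equation}
Since $\beta$ is bounded, changing the argument of $\Psi$ from $2\pi/\sqrt w$
to $t$ changes its logarithm by $O(\|\lambda\|/N)$. Also
$\|\lambda\|/N\le N^{-1/2}+\|\lambda\|^2N^{-3/2}$. So for
$\|\lambda\|\le N^{3/4}$ we have
\begin{equation}
m_N(\lambda)=p(N)\,t^{156}\,\Phi(y)
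\Big(1+O\big(N^{-1/2}+\|\lambda\|^2N^{-3/2}\big)\Big). \label{local}
\end{equation}

For $w\ge N/2$ the same equations give
\begin{equation}
m_N(\lambda)\ll p(N)\,t^{156}\,\Phi(y). \label{global}
\end{equation}
This bound holds for $w<N/2$ as well. To see it, use (\ref{cauchy}) with
$t_0=3t/2$ and the estimate (\ref{crude}):
\begin{equation}
m_N(\lambda)\ll e^{2\Lambda/3+3wt/2}\le e^{2\Lambda-t\|\lambda\|-\Lambda/12}.
\end{equation}
The factor $e^{-\Lambda/12}$ absorbs every power of $t$, and $W(y)\gg t^{144}$.

\bigskip

\noindent\textbf{Open String.}

With $\tau_i=\tanh(y_i/2)$, equation (\ref{D0}) reads
\begin{equation}
\Phi(y)=2^{-156}C\,\Delta(\tau)\prod_i\sech^2\frac{y_i}2
=2^{-300}C\,\Delta(y)\,\Omega(y), \label{Phitanh}
\end{equation}
where $\Omega(y)=\Delta(\tau)\prod_i\sech^2(y_i/2)\big/\Delta(y/2)$. By the mean
value theorem, each of the 144 ratios $2\,\alpha\cdot\tau/\alpha\cdot y$ lies
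between $\sech^2(y_1/2)$ and $1$. Hence
\begin{equation}
\sech^{312}\frac{y_1}2\le\Omega(y)\le\sech^2\frac{y_1}2 . \label{Omega}
\end{equation}
Setting $\Omega=1$ in (\ref{local}) gives the fixed-spin law
\begin{equation}
m_N^{\rm fix}(\lambda)=C\,\Delta(\rho)\Big(\frac{\pi}{\sqrt N}\Big)^{300}
p(N)\dim\lambda .
\end{equation}
Proportionality to $\dim\lambda$ is the expected behaviour for a fixed
representation (compare \cite{KLO}), and it is not claimed as new. We can now
find its exact range.

If $y_1\to0$, then (\ref{local}) and (\ref{Omega}) give
$m_N/m_N^{\rm fix}\to1$. If $y_1$ has a finite positive limit, they keep the
ratio away from $1$. If $y_1\to\infty$, the ratio tends to $0$ by
(\ref{global}). Passing to subsequences covers every case.

\bigskip

Next we count particles. By (\ref{local}) and (\ref{global}),
\begin{equation}
\sup_\lambda\left|\frac{m_N(\lambda)}{p(N)t^{156}}-\Phi(tl)\right|\to0,\qquad
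\frac{m_N(\lambda)}{p(N)t^{156}}\ll e^{-\sum_iy_i}. \label{dom}
\end{equation}
The points $tl$ lie on a lattice of spacing $t$. So, by dominated convergence,
\begin{equation}
\frac1{p(N)t^{144}}\sum_\lambda m_N(\lambda)\,\psi(tl)\longrightarrow
\int_{\mathcal C}\psi(y)\,\Phi(y)\,dy
\end{equation}
for every bounded continuous function $\psi$. In the variables
$u_i=\tau_i^2$ we have $du_i=\tau_i\sech^2(y_i/2)\,dy_i$, and (\ref{Phitanh})
becomes
\begin{equation}
\Phi(y)\,dy=2^{-156}C\prod_{i<j}(u_i-u_j)\,du .
\end{equation}
This is the Jacobi orthogonal ensemble with constant weight. Equivalently, the
$u_i$ are the eigenvalues of a real symmetric matrix $U$ drawn uniformly from
the set $0\le U\le1$. The normalization is a special case of Selberg's
integral, which can be written as \cite{dB}
\begin{equation}
\int_{1>u_1>\dots>u_r>0}\ \prod_{i<j}(u_i-u_j)\,du
=\frac1{r!}\prod_{i<j}\frac{j-i}{j+i}.
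\end{equation}
Since $C=(r!)^2\prod_{i<j}(j^2-i^2)$, we get
\begin{equation}
\int_{\mathcal C}\Phi\,dy=2^{-156}\prod_{j=1}^{12}j!\,(j-1)!\,.
\end{equation}
The measure $\prod(u_i-u_j)\,du$ is homogeneous of degree $78$ and invariant
under a common translation of the $u_i$. So the events $u_1\le s$ and
$u_{12}\ge s$ have probabilities $s^{78}$ and $(1-s)^{78}$.

Finally, $\Phi$ is proportional to
$\prod_iu_i^{1/2}(1-u_i)\prod_{i<j}(u_i-u_j)$. A theorem of Stieltjes
\cite[Theorem 6.7.1]{Sz} says that, for $a,b>0$, the product
$\prod(1-x_i)^a(1+x_i)^b\prod_{i<j}|x_i-x_j|$ is maximal on $[-1,1]^r$ exactly
when the $x_i$ are the zeros of the Jacobi polynomial $P_r^{(2a-1,2b-1)}$. So
$\Phi$ has a unique maximum in $\mathcal C$. By (\ref{dom}), the rescaled
maximizers of $m_N$ converge to it. We have proved the following.

\begin{theorem}
For the open bosonic string in 26 dimensions, as $N\to\infty$:
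\begin{enumerate}
\item A sequence of diagrams satisfies
$m_N(\lambda)\sim m_N^{\rm fix}(\lambda)$ if and only if
$\lambda_1=o(\sqrt N)$.

\item The number of particles at level $N$ is
\begin{equation}
\sum_\lambda m_N(\lambda)\sim2^{-25/2}\pi^{144}
\Big(\prod_{j=1}^{12}j!\,(j-1)!\Big)N^{-315/4}e^{4\pi\sqrt N}.
\end{equation}

\item For a particle chosen uniformly at level $N$, the numbers
$u_i=\tanh^2(\pi\lambda_i/\sqrt N)$ converge in law to the density
proportional to $\prod_{i<j}(u_i-u_j)$ on $1>u_1>\dots>u_{12}>0$. In
particular, for $x>0$,
\begin{align}
\Pr(\lambda_1\le x\sqrt N)&\to\tanh^{156}(\pi x),\\
\Pr(\lambda_{12}\ge x\sqrt N)&\to\sech^{156}(\pi x).
\end{align}

\item If $\lambda$ maximizes $m_N$, the twelve numbers $2u_i-1$ converge to
the zeros of $P_{12}^{(1,0)}$.
\end{enumerate}
\end{theorem}

\bigskip

\noindent\textbf{Closed String.}

By level matching, a massive level of the closed string is the tensor square
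of an open string level. Its character is $\chi_N^2$, and we call its
multiplicities $m_N^{\rm cl}(\lambda)$. Put $x_i=e^{i\theta_i}$ and regard
$A_l$ as a function of $\theta$. All characters are real, so Weyl's
integration formula gives
\begin{equation}
m_N^{\rm cl}(\lambda)=\frac1\omega\int_{[-\pi,\pi]^r}|\chi_NA_\rho|^2
\ch_\lambda\,d\theta,\qquad\omega=2^rr!\,(2\pi)^r. \label{weyl}
\end{equation}

Since $a_n(e^{-x})=-g^{(2n-1)}(x)$, the function $\Phi$ extends to
$\mathbb R^r$ as
\begin{equation}
\Phi(y)=\det\big(-g^{(2r-2j+1)}(y_i)\big),
\end{equation}
and it is antisymmetric under the Weyl group. The logistic density $g$ has
Fourier transform $\hat g(\xi)=\pi\xi/\sinh\pi\xi$. Using $i^{144}=1$, we find
\begin{equation}
\hat\Phi(\xi)=\int\Phi(y)e^{iy\cdot\xi}dy=\Delta(\xi)\prod_i\hat g(\xi_i).
\end{equation}
Now define
\begin{equation}
\Phi^{\rm cl}(y)=\det\big(-g_2^{(2r-2j+1)}(y_i)\big),\qquad
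g_2(x)=(g*g)(x)=\frac{x\coth(x/2)-2}{4\sinh^2(x/2)} .
\end{equation}
Its Fourier transform is $\Delta(\xi)\prod_i\hat g(\xi_i)^2$. Inverting it and
antisymmetrizing, with $A_y(\xi)=\det(2i\sin y_j\xi_i)$, we get
\begin{equation}
\Phi^{\rm cl}(y)=\frac1\omega\int\Delta(\xi)\,A_y(\xi)\prod_i\hat g(\xi_i)^2\,d\xi .
\label{inv}
\end{equation}

Let $B_N(\xi)=(\chi_NA_\rho)(t\xi)/(p(N)t^{144})$ on the box
$|\xi_i|\le\pi/t$, and $B_N=0$ outside. Because
$\chi_NA_\rho=\sum_\lambda m_N(\lambda)A_l$, this is a Riemann sum for
$\hat\Phi$. By (\ref{dom}) it converges to $\hat\Phi$ pointwise. Parseval's
identity and (\ref{dom}) also give
\begin{equation}
\int|B_N|^2d\xi\longrightarrow(2\pi)^r\int\Phi^2dy=\int|\hat\Phi|^2d\xi .
\end{equation}
So $|B_N|^2\to|\hat\Phi|^2$ in $L^1$, by Scheff\'e's lemma.

Take any sequence of diagrams for which $tl$ converges to a point $y$ of the
closure of $\mathcal C$. We have
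$A_\rho(t\xi)=\prod_{\alpha>0}2i\sin(t\,\alpha\cdot\xi/2)$. So, for
$\Delta(\xi)\ne0$,
\begin{equation}
\frac{\ch_\lambda(t\xi)}{\dim\lambda}\longrightarrow
\frac{\Delta(\rho)\,A_y(\xi)}{\Delta(y)\,\Delta(\xi)} .
\end{equation}
Here $A_y/\Delta(y)$ is an entire function of $y$, and the left side has
modulus at most $1$. Then (\ref{weyl}) and (\ref{inv}) give
\begin{equation}
\frac{m_N^{\rm cl}(\lambda)}{p(N)^2\,t^{300}\dim\lambda}\longrightarrow
\Delta(\rho)\,\frac{\Phi^{\rm cl}(y)}{\Delta(y)}, \label{cllim}
\end{equation}
where the quotient is extended to the walls by continuity.

This limit is positive. Let $\lambda_1\le R\sqrt N$, and let
$c_{\mu\lambda}^\nu$ be the multiplicity of $\nu$ in $\mu\otimes\lambda$. All
representations are self-dual, so
\begin{equation}
m_N^{\rm cl}(\lambda)=\sum_\mu m_N(\mu)\sum_\nu c_{\mu\lambda}^\nu\,m_N(\nu).
\end{equation}
Keep only the terms with $\mu_1\le\sqrt N$. In them
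$\nu_1\le(R+1)\sqrt N$, so (\ref{local}) and (\ref{Omega}) give
$m_N(\nu)\ge c_R\,p(N)t^{300}\dim\nu$, and likewise for $\mu$. Since
$\sum_\nu c_{\mu\lambda}^\nu\dim\nu=\dim\mu\dim\lambda$, we get
\begin{equation}
m_N^{\rm cl}(\lambda)\ge c_R^2\,p(N)^2t^{600}\dim\lambda
\sum_{\mu_1\le\sqrt N}(\dim\mu)^2 .
\end{equation}
The last sum is $\gg t^{-300}$ by Weyl's dimension formula, which proves the
positivity. By compactness, (\ref{cllim}) then holds with a relative error
that tends to zero uniformly for $\lambda_1\le R\sqrt N$.

To count particles we also need a bound on the tail. The product
$\mu\otimes\nu$ has at most $\min(\dim\mu,\dim\nu)$ irreducible summands, and
each has $\lambda_1\le\mu_1+\nu_1$. Since $\sum_\mu m_N(\mu)\dim\mu=p(N)$,
\begin{equation}
\sum_{\lambda_1>R\sqrt N}m_N^{\rm cl}(\lambda)\le
2p(N)\sum_{\nu_1>R\sqrt N/2}m_N(\nu)\ll p(N)^2\,t^{144}e^{-cR},
\end{equation}
by (\ref{dom}). Summing (\ref{cllim}) over $\lambda_1\le R\sqrt N$ and letting
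$R\to\infty$ completes the proof of the last result.

\begin{theorem}
For the closed bosonic string in 26 dimensions, $\Phi^{\rm cl}>0$ on
$\mathcal C$. For each fixed $R$, uniformly for $\lambda_1\le R\sqrt N$,
\begin{equation}
m_N^{\rm cl}(\lambda)=p(N)^2\,t^{156}\,\Phi^{\rm cl}(tl)\,(1+o(1)),\qquad
t=2\pi/\sqrt N .
\end{equation}
The number of particles at level $N$ is
\begin{equation}
\sum_\lambda m_N^{\rm cl}(\lambda)\sim\frac{(2\pi)^{144}}2
\Big(\int_{\mathcal C}\Phi^{\rm cl}dy\Big)N^{-171/2}e^{8\pi\sqrt N}.
\end{equation}
For a particle chosen uniformly at level $N$, the vector
$2\pi\lambda/\sqrt N$ converges in law to the density proportional to
$\Phi^{\rm cl}$ on $\mathcal C$.
\end{theorem}

\backmatter

\chapter{Conclusion}

At large depth, the multiplicity of every spin of the open bosonic string is
given by one product over the roots of $SO(25)$. The formula joins the spins
of fixed size, the typical spins of size $\sqrt N$, and the long diagrams of
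the deep Regge trajectories. A typical particle has twelve rows of length of
order $\sqrt N$, and they repel each other like the eigenvalues of a real
symmetric matrix.

Two limitations remain. The results are asymptotic and the constants are
large: for $r=12$ the limit (\ref{sharp}) is about $-830$, so for widely
separated rows the first correction is small only at depths well beyond
$10^7$. For the closed string, only diagrams of size $O(\sqrt N)$ have been
treated, and without a rate of convergence. A closed string formula that is
uniform in all diagrams is left open.

\begin{thebibliography}{99}

\bibitem{L} E. A. Larra\~naga Rubio, \textit{Introduction to Bosonic String
Theory}, arXiv (2003).

\bibitem{CT} T. L. Curtright and C. B. Thorn, \textit{Symmetry patterns in the
mass spectra of dual string models}, Nucl. Phys. B 274 (1986) 520.

\bibitem{CTG} T. L. Curtright, C. B. Thorn and J. Goldstone, \textit{Spin
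content of the bosonic string}, Phys. Lett. B 175 (1986) 47.

\bibitem{HFT} D. Forcella, A. Hanany and J. Troost, \textit{The covariant
perturbative string spectrum}, arXiv:1007.2622.

\bibitem{LMST} D. L\"ust, N. Mekareeya, O. Schlotterer and A. Thomson,
\textit{Refined partition functions for open superstrings with 4, 8 and 16
supercharges}, arXiv:1211.1018.

\bibitem{MS} C. Markou and E. Skvortsov, \textit{An excursion into the string
spectrum}, arXiv:2309.15988.

\bibitem{BFP} B. Bucciotti, F. Figueroa and G. L. Pimentel, \textit{Unraveling
the spectrum of the open string}, arXiv:2511.07524.

\bibitem{BM} T. Basile and C. Markou, \textit{Closed string trajectories from a
new ``tiling''}, arXiv:2606.04088.

\bibitem{RS} J. G. Russo and L. Susskind, \textit{Asymptotic level density in
heterotic string theory and rotating black holes}, arXiv:hep-th/9405117.

\bibitem{CEPT} N. \v{C}eplak, R. Emparan, A. Puhm and M. Toma\v{s}evi\'c,
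\textit{Size and shape of rotating strings and the correspondence to black
holes}, arXiv:2411.18690.

\bibitem{BD} K. Bringmann and J. Dousse, \textit{On Dyson's crank conjecture
and the uniform asymptotic behavior of certain inverse theta functions},
arXiv:1311.6089.

\bibitem{LZ} Z.-G. Liu and N. H. Zhou, \textit{Uniform asymptotic formulas for
the Fourier coefficients of the inverse of theta functions}, arXiv:1903.00835.

\bibitem{GMSZ} A. Georgoudis, J. A. Minahan, G. Str\"om and A. Zoumis,
\textit{The growth of $SO(9)$ super-representations in Type II string theory},
arXiv:2609.04107.

\bibitem{B} R. C. Brower, \textit{Spectrum-generating algebra and no-ghost
theorem for the dual model}, Phys. Rev. D 6 (1972) 1655.

\bibitem{GT} P. Goddard and C. B. Thorn, \textit{Compatibility of the dual
Pomeron with unitarity and the absence of ghosts in the dual resonance model},
Phys. Lett. B 40 (1972) 235.

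\bibitem{G} F. G. Garvan, \textit{New combinatorial interpretations of
Ramanujan's partition congruences mod 5, 7 and 11}, Trans. Amer. Math. Soc. 305
(1988) 47.

\bibitem{Wr} E. M. Wright, \textit{Stacks II}, Quart. J. Math. Oxford 22 (1971)
107.

\bibitem{KLO} M. J. Kang, J. Lee and H. Ooguri, \textit{Universal formula for
the density of states with continuous symmetry}, Phys. Rev. D 107 (2023)
026021.

\bibitem{dB} N. G. de Bruijn, \textit{On some multiple integrals involving
determinants}, J. Indian Math. Soc. 19 (1955) 133.

\bibitem{Sz} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th edition,
American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
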